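# Ramanujan-type congruences in integral weight: a short proof by Kloosterman sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raum proved that Ramanujan-type congruences for modular forms of integral weight, away from the level and the congruence prime, are stable under Hecke operators and equivalent to congruences for Hecke eigenvalues. His proof uses the modular representation theory of $\mathrm{SL}_2(\mathbb F_p)$. We give a short elementary proof of a stronger statement: such a congruence holds if and only if one explicit Hecke operator sends the form to a constant. The representation theory is replaced by the fact that a quadratic equation has at most two roots.

## 1. Introduction

### Notation

Fix an odd prime $\ell$ and an extension $v$ of the $\ell$-adic valuation to $\overline{\mathbb Q}\subset\mathbb C$. Let $\mathcal O$ be its valuation ring, $\mathfrak m$ the maximal ideal, and $\mathbb F=\mathcal O/\mathfrak m$. The sign $\equiv$ without a modulus means congruence modulo $\mathfrak m$. This covers congruences modulo any prime ideal above $\ell$ in any number field.

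Fix $k\in\mathbb Z$. Let $\mathcal M(N,\chi)$ be the module of weakly holomorphic modular forms of weight $k$ and character $\chi$ on $\Gamma_0(N)$ with Fourier coefficients in $\mathcal O$. We write $e(z)=e^{2\pi iz}$, $q=e(z)$ and $f=\sum f[n]q^n$, with $f[x]=0$ for $x\notin\mathbb Z$. We say that $f$ *satisfies* $C(M,\beta)$ if
$$f[n]\equiv0\quad\text{for all nonzero } n\in\beta+M\mathbb Z .$$
This is a Ramanujan-type congruence, except that we ignore $f[0]$. That makes no difference if $f$ is a cusp form or if $M\nmid\beta$. We call $f$ *constant* if $f[n]\equiv0$ for all $n\neq0$.

### Known results

Radu [7, 8] showed that partition congruences propagate along square classes. He also obstructed such congruences by expanding at another cusp and applying the $q$-expansion principle of Deligne and Rapoport [4]. This method was developed further in [1, 2, 3].

The best results in integral weight are the three main theorems of Raum [9]. We keep his lettering. The statements in the introduction of [9] need small corrections, which we have made here and justify in §4.

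**Theorem A.** *If $\gcd(M,\ell N)=1$, the cusp forms in $\mathcal M(N,\chi)$ that satisfy $C(M,\beta)$ are stable under every Hecke operator $T_p$.*

**Theorem B.** *Let $p\nmid\ell N$ be prime and let $f\in\mathcal M(N,\chi)$ be a cusp form with $f\not\equiv0$. Suppose that $f|(T_p-\lambda)^{d+1}\equiv0$, with $\lambda\in\mathcal O$ and $d\ge0$ minimal. Put $m=\operatorname{ord}_p\beta$ if $p^r\nmid\beta$, and $m=0$ otherwise. Then $f$ satisfies $C(p^r,\beta)$ if and only if, for every $0\le t\le d$, the coefficient of $X^m$ in*
$$X^t\big(1-\lambda X+\chi(p)p^{k-1}X^2\big)^{-t-1}$$
*is $\equiv0$.*

**Theorem D.** *Let $f\in\mathcal M(N,\chi)$ satisfy $C(M,\beta)$. In (1) and (3), let $M=p^rQ$ with $r\geq 1$ and $p\nmid\ell NQ$ prime, and put $m=\operatorname{ord}_p\beta$.*

1. *If $m<r$, then $f[n]\equiv0$ whenever $n\equiv\beta\pmod Q$ and $\operatorname{ord}_pn=m$.*
2. *The form $f$ satisfies $C(M',\beta)$. Here $M'=\gcd(M,\operatorname{rad}(M)\beta)$ if $\gcd(M,N)$ is odd, and $M'=\gcd(M,4\operatorname{rad}(M)\beta)$ otherwise.*
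3. *If $m\ge r$ or $m=0$, in particular if $r=1$, then $f$ satisfies $C(Q,\beta)$.*

Raum uses the $q$-expansion principle to turn a congruence into a submodule of the permutation module on $\mathbb P^1(\mathbb Z/M\mathbb Z)$. He identifies this submodule from the structure of the Steinberg representation modulo $\ell$. There are three cases, according to whether $\ell$ divides $p-1$, $p+1$ or neither, and a separate calculation for $p=2$. Theorems A and B then follow from a decomposition of the $L$-series of generalized eigenforms.

I know of no other proof. The sequel [10] treats half-integral weight, and [11] reproves the square-class step.

### What is new

We deduce all three theorems from one criterion.

**Theorem 1.** *Let $f\in\mathcal M(N,\chi)$ and $\beta\in\mathbb Z$, and let $P,Q\geq1$ satisfy $\gcd(P,\ell NQ)=1$. Put*
$$D=\prod_{p\,:\ \operatorname{ord}_p\beta<\operatorname{ord}_pP}p^{\operatorname{ord}_p\beta}.$$
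*Then*
$$f\text{ satisfies }C(PQ,\beta)\iff f|T_D\text{ satisfies }C(Q,\beta/D).$$
*In particular, $f$ satisfies $C(P,\beta)$ if and only if $f|T_D$ is constant.*

Unlike Theorem B, this criterion does not require a cusp form, a generalized eigenform, or a prime-power modulus.

The proof, in §§2–3, consists of two matrix identities and one Fourier inversion. Lemma 2 is Radu's square-class argument, and Lemma 3 follows his idea of passing to another cusp. The new steps are to apply $T_D$ first, so that only progressions with $p\nmid\beta$ need study, and to settle those by Lemma 4.

We use no result of [9]. The only input beyond textbook facts is the $q$-expansion principle, which [9] also uses. So that no difficulty is left in that citation, §5 gives a short proof of it.

## 2. Three lemmas

For $\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_2^+(\mathbb Q)$ put $(g|\alpha)(z)=(cz+d)^{-k}g(\alpha z)$. This is a right action. Write $\sigma_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.

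If $\alpha$ is integral of determinant $M$, then $\alpha\Gamma(LM)\alpha^{-1}\subset\Gamma(L)$. Hence $g\mapsto g|\alpha$ takes forms on $\Gamma(L)$ to forms on $\Gamma(LM)$.

We use the $q$-expansion principle [4, VII.3.12] in the following form.

> **(Q)** Let $g$ be a weakly holomorphic modular form of weight $k$ on $\Gamma(L)$. Let $\ell^s\,\|\,L$ and $\gamma\in\Gamma_0(\ell^s)$. If the Fourier coefficients of $g$ lie in an ideal of $\mathcal O$, then those of $g|\gamma$ lie in the same ideal.

In this section $f\in\mathcal M(N,\chi)$. Given $M\geq1$, put
$$f_\beta=\sum_{n\equiv\beta\ (M)}f[n]q^n=\frac1M\sum_{h\bmod M}e(-\beta h/M)\,f|\sigma_{h/M}.$$
The *square class* of $\beta$ modulo $M$ is the set of residues $u^2\beta$ with $\gcd(u,M)=1$.

**Lemma 2.** *Let $M\geq1$ be arbitrary, and let $\Sigma$ be the square class of $\beta$ modulo $M$.*

*(a) The sum $\sum_{\beta'\in\Sigma}f_{\beta'}$ lies in $\mathcal M(NM^2,\chi)$.*

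*(b) If $f$ satisfies $C(M,\beta)$, then it satisfies $C(M,\beta')$ for all $\beta'\in\Sigma$.*

*Proof.* Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(NM^2)$, $x=h/M$ and $y=d^2x$. Then $dx-ay=-bcdx$ is an integer, so
$$\sigma_x\gamma\sigma_{-y}=\begin{pmatrix}a+cx&b+dx-ay-cxy\\c&d-cy\end{pmatrix}\in\Gamma_0(N).$$
The lower right entry is $d$ modulo $N$, so $f|\sigma_x\gamma=\chi(d)f|\sigma_y$. Summing over $h$ gives
$$f_\beta|\gamma=\chi(d)f_{a^2\beta}.$$
This proves (a), and shows that $f_\beta$ is modular on $\Gamma(NM^2)$.

Part (b) is trivial if $M\mid\beta$. Otherwise its hypothesis says $f_\beta\equiv0$, and (Q) gives $f_{a^2\beta}\equiv0$. Every unit modulo $M$ occurs as $a$. ∎

Write $\bar h$ for the inverse of $h$ modulo $M$. The Kloosterman sum is
$$K(\beta,n;M)=\sum_{h\in(\mathbb Z/M\mathbb Z)^\times}e\Big(\frac{\beta h+n\bar h}{M}\Big).$$

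**Lemma 3.** *Let $f$ satisfy $C(M,\beta)$, where $\gcd(M,\ell N)=1$ and $M\nmid\beta$. Let $n$ be an integer with $f[n/t^2]\equiv0$ for every divisor $t>1$ of $M$. Then*
$$K(\beta,n;M)\,f[n]\equiv0 .$$

*Proof.* Put $\alpha_h=\left(\begin{smallmatrix}1&h\\0&M\end{smallmatrix}\right)$. The form
$$g=\sum_{h=0}^{M-1}e(-\beta h/M)\,f|\alpha_h=M^{1-k}f_\beta(z/M)$$
is modular on $\Gamma(NM)$, and $g\equiv0$. Choose $\gamma\in\Gamma(N)$ with $\gamma\equiv\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\pmod M$. By (Q), $g|\gamma\equiv0$. We compute the coefficient of $q^{n/M}$ in $g|\gamma$.

Row reduction gives
$$\alpha_h\gamma=\delta\begin{pmatrix}t&h'\\0&M/t\end{pmatrix},\qquad\delta\in\mathrm{SL}_2(\mathbb Z),$$
where $t\mid M$ is the gcd of the first column of $\alpha_h\gamma$. Modulo $M$ we have $\alpha_h\gamma\equiv\left(\begin{smallmatrix}h&-1\\0&0\end{smallmatrix}\right)$. Hence $t=\gcd(h,M)$, and if $t=1$, comparing top rows gives $h'\equiv-\bar h\pmod M$.

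Modulo $N$ the first column of $\alpha_h\gamma$ is $\binom10$, so that of $\delta$ is $t^{-1}\binom10$. Hence $\delta\in\Gamma_0(N)$ and $f|\delta=\chi(t)f$. Therefore
$$f|\alpha_h\gamma=\chi(t)\,(t/M)^k\,f\Big(\frac{t^2z+th'}{M}\Big).$$

If $t>1$, the coefficient of $q^{n/M}$ on the right is a unit times $f[n/t^2]$, so it is $\equiv0$. If $t=1$, it equals $M^{-k}e(-n\bar h/M)f[n]$. Summing over $h$ and substituting $h\mapsto-h$ gives $M^{-k}K(\beta,n;M)f[n]\equiv0$. ∎

The next lemma replaces the representation theory.

**Lemma 4.** *Let $p\nmid\ell\beta$ be prime and let $n\in\mathbb Z$. Then $K(u^2\beta,n;p)$ is a unit of $\mathcal O$ for some $u\in\mathbb F_p^\times$.*

*Proof.* For $x\in\mathbb F_p$, let $\nu(x)$ be the number of $h\in\mathbb F_p^\times$ with $\beta h+n\bar h=x$. Such $h$ are roots of $\beta h^2-xh+n$, so $\nu(x)\in\{0,1,2\}$. Also $\sum_x\nu(x)=p-1$. The substitution $h\mapsto\bar uh$ gives
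$$K(u^2\beta,n;p)=\sum_{x\in\mathbb F_p}\nu(x)\,e(ux/p).$$

Suppose this lies in $\mathfrak m$ for every $u\neq0$. Fourier inversion then gives $p\,\nu(x)\equiv p-1\pmod\ell$ for all $x$. So the values of $\nu$ are all congruent modulo $\ell$. As $\ell\geq3$, they are all equal. But $p$ equal integers cannot have sum $p-1$. ∎

## 3. Proof of Theorem 1

**Proposition 5.** *Let $p\nmid\ell N\beta$ be prime. If $f\in\mathcal M(N,\chi)$ satisfies $C(p^r,\beta)$, then $f$ is constant.*

*Proof.* We first show that $f$ satisfies $C(p,\beta)$. For odd $p$ this follows from Lemma 2(b), since every integer congruent to $1$ modulo $p$ is a square modulo $p^r$.

For $p=2$ the same argument gives $C(8,\beta)$. If $M\in\{8,4\}$, every unit modulo $M$ is its own inverse. Hence
$$K(\beta,n;M)=\pm M/2\qquad\text{for } n\equiv-\beta \pmod{M/2}.$$
These $n$ are odd, so Lemma 3 applies to them. It shows that $C(M,\beta)$ implies $C(M/2,-\beta)$. Using this twice gives $C(2,\beta)$.

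Now suppose that $f$ is not constant. Choose $n\ne0$ with $f[n]\not\equiv0$ and $|n|$ minimal, so that $f[n/p^2]\equiv0$. Choose $u$ as in Lemma 4. By Lemma 2(b), $f$ satisfies $C(p,u^2\beta)$. Lemma 3 then gives $f[n]\equiv0$, a contradiction. ∎

We recall the standard properties of the Hecke operators. They commute, and $T_{ab}=T_aT_b$ for coprime $a,b$. With $\varepsilon_p=\chi(p)p^{k-1}$, we have
$$(f|T_p)[n]=f[pn]+\varepsilon_pf[n/p],\tag{H1}$$
$$T_{p^{s+1}}=T_{p^s}T_p-\varepsilon_pT_{p^{s-1}}\qquad(s\geq1),\tag{H2}$$
$$(f|T_{p^s})[n]=f[p^sn]\qquad(p\nmid n).\tag{H3}$$
The operators $T_{p^s}$ preserve $\mathcal M(N,\chi)$ if $p\neq\ell$ or $k\geq1$.

*Proof of Theorem 1.* The prime powers in $P$ can be removed one at a time, each time counting the remaining ones as part of $Q$. So we may assume $P=p^r$ with $r\geq1$. Put $m=\operatorname{ord}_p\beta$.

If $0<m<r$, then by (H3), $f$ satisfies $C(p^rQ,\beta)$ if and only if $f|T_{p^m}$ satisfies $C(p^{r-m}Q,\beta/p^m)$. This reduces that case to the case $m=0$.

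So assume $m=0$ or $m\geq r$. Then $D=1$. We must show that $C(p^rQ,\beta)$ implies $C(Q,\beta)$, the converse being trivial.

Let $g=\sum f[n]q^n$, summed over the $n$ in the square class of $\beta$ modulo $Q$. It suffices to show that $g$ is constant. By Lemma 2(a), $g\in\mathcal M(NQ^2,\chi)$, and $p\nmid\ell NQ^2$. By Lemma 2(b), applied to $f$ with modulus $p^rQ$ and units $u\equiv1\pmod{p^r}$, the form $g$ satisfies $C(p^r,\beta)$.

If $m=0$, then $g$ is constant by Proposition 5.

If $m\geq r$, then (H3) gives $(g|T_{p^s})[n]\equiv0$ whenever $s\geq r$ and $p\nmid n$. So $g|T_{p^s}$ is constant for all $s\geq r$, by Proposition 5. Now $T_p$ preserves constants and $\varepsilon_p$ is a unit. By (H2) and downward induction, $g|T_{p^s}$ is constant for all $s\geq0$. Take $s=0$. ∎

## 4. Raum's theorems

**Proof of Theorem A.** By Theorem 1, the forms in question are the cusp forms with $f|T_D\equiv0$. The operator $T_p$ commutes with $T_D$. ∎

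The same argument handles an arbitrary modulus. Write $M=PQ$, where $P$ is the largest divisor of $M$ prime to $\ell N$.

**Theorem A′.** *Let the cusp form $f\in\mathcal M(N,\chi)$ satisfy $C(M,\beta)$, and let $p\nmid\gcd(M,\ell N)$ be prime. Then $f|T_p$ satisfies $C(M,\beta')$, where $\beta'\equiv\beta\pmod P$ and $\beta'\equiv p\beta\pmod Q$.*

*Proof.* By Theorem 1, $f|T_D$ satisfies $C(Q,\beta/D)$. Since $p\nmid Q$, it also satisfies $C(Q,p^2\beta/D)$, by Lemma 2(b). By (H1), $f|T_DT_p=f|T_pT_D$ satisfies $C(Q,p\beta/D)$. The shifts $\beta$ and $\beta'$ give the same $D$, so Theorem 1 finishes the proof. ∎

**Proof of Theorem B.** By Theorem 1, $C(p^r,\beta)$ is equivalent to $f|T_{p^m}\equiv0$. By (H2), $T_{p^m}=R_m(T_p)$ for the polynomials $R_i$ defined by
$$\sum_{i\geq0}R_i(Y)X^i=\frac1{1-YX+\varepsilon_pX^2}=\sum_{t\geq0}\frac{X^t\,(Y-\lambda)^t}{(1-\lambda X+\varepsilon_pX^2)^{t+1}} .$$
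Let $Y$ act as $T_p$. The annihilator of $f \bmod\mathfrak m$ in $\mathbb F[Y]$ is generated by $(Y-\lambda)^{d+1}$. So $f|T_{p^m}\equiv0$ if and only if, when $R_m$ is expanded in powers of $Y-\lambda$, the coefficients of index $0,\dots,d$ are $\equiv0$. By the display, these are the coefficients in the theorem. ∎

**Proof of Theorem D.** Part (3) is Theorem 1 with $P=p^r$ and $D=1$. Part (1) is Theorem 1 with $P=p^r$ and $D=p^m$, together with (H3).

For (2), treat the prime powers $p^r\,\|\,M$ one at a time, and put $m=\operatorname{ord}_p\beta$. There is nothing to do unless $m<r$. An integer congruent to $1$ modulo $p$ (modulo $8$ if $p=2$) is a square modulo $p^r$. So Lemma 2(b), with $u\equiv1\pmod{M/p^r}$, lowers the exponent $r$ to $m+1$ if $p$ is odd, and to $\min(r,m+3)$ if $p=2$. If $p=2$ and $N$ is odd, part (1) lowers it to $m+1$. ∎

In [9], part (2) and the case $m\geq r$ of part (3) also keep track of $f[0]$. This is automatic, because in both cases the larger progression contains $0$ only if the original one does.

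### The corrections to the statements

Our statements differ from those in the introduction of the arXiv version of [9] in four places. Each change agrees with the body of that paper. Below, $\Delta=q-24q^2+252q^3-1472q^4+\cdots$ is the discriminant.

* **Theorem A.** The hypothesis $\gcd(M,\ell N)=1$ is assumed in [9, §4.3] but omitted from the introduction. It is needed. For $\ell=5$, the form $f=\sum_{n\equiv1\,(3)}\Delta[n]q^n$ of level $9$ satisfies $C(3,2)$, but $(f|T_2)[2]=576\not\equiv0$. Theorem A′ is the correct statement for general $M$.
* **Theorem B.** The "coefficient of exponent $\gcd(M,\beta)$" must be read as the coefficient of $X^m$, as in the proof in [9, §4.4].
* **Theorem D(1).** It is printed with $\operatorname{ord}_pn=r-1$. This presupposes the normalization $m\geq r-1$ made in [9, §3.1], under which it follows from our (1) and (3). Without that normalization it fails: for $\ell=3$, the form $\Delta$ satisfies $C(8,2)$, but $\Delta[4]\not\equiv0$.
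* **Theorem D(2).** When $M$ and $N$ are both even, an extra power of $2$ is needed, as in [9, Proposition 3.5]. For $\ell=5$, the form $\sum_{n\equiv1\,(4)}\Delta[n]q^n$ of level $16$ satisfies $C(12,7)$ but not $C(6,7)$.

### Two remarks

*Prime powers.* Lemma 4 produces a unit, and (Q) holds for every ideal. So Theorems 1, A, A′ and D hold, with the same proofs, modulo any ideal of $\mathcal O$. In particular they hold modulo powers of $\ell$.

*The prime $\ell=2$.* Proposition 5 fails for $\ell=2$, since $\Delta\equiv\sum_{n\geq0}q^{(2n+1)^2}\pmod2$ satisfies $C(3,2)$. Only Lemma 4 uses that $\ell$ is odd. If $f[n]\equiv0$ for all $n$ prime to $p$, that lemma is not needed: the minimal $n$ is then divisible by $p$, and $K(\beta,n;p)=-1$. Hence the case $m\geq r$ of Theorem D(3) also holds for $\ell=2$.

## 5. Appendix: a proof of (Q)

A reader willing to quote [4], as [9] does, can skip this section. The approach through the decomposition group of a valuation, and the use of symmetries prime to $\ell$ in Step 3, follow ideas of Hida [5].

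We use three textbook facts.

* **(F1)** A weakly holomorphic form on $\Gamma(L)$ with algebraic coefficients is a $\overline{\mathbb Q}$-linear combination of such forms with integer coefficients. This is [12, Theorem 3.52], after multiplying by a power of $\Delta$.
* **(F2)** The ring $A$ of such forms of weight $0$ is stable under $\mathrm{SL}_2(\mathbb Z)$ [12, Theorem 6.6 and Proposition 6.9].
* **(F3)** In a finite Galois extension, the fixed field of the stabilizer of a nonarchimedean valuation has the same residue field as the base field [6, II.9.8].

For a form $g$ as in (F1), the minimum $v(g)$ of the valuations of its coefficients exists. By Gauss's lemma, $v(gg')=v(g)+v(g')$. We must show that $v(g|\gamma)=v(g)$ for $\gamma\in\Gamma_0(\ell^s)$.

By (F2), $(g|\gamma)^{12}/\Delta^k=(g^{12}/\Delta^k)\circ\gamma$ has algebraic coefficients, and hence so does $g|\gamma$. Since $v(\Delta)=0$, the same identity reduces the claim to weight $0$.

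Extend $v$ to the fraction field $E$ of $A$. Reduction of coefficients, written $g\mapsto\tilde g$, embeds the residue field of $E$ in $\mathbb F((q^{1/L}))$. The group $\mathrm{SL}_2(\mathbb Z)$ acts on $E$ through a finite quotient. Its fixed field is $\overline{\mathbb Q}(j)$, which has residue field $\mathbb F(\tilde j)$.

Let $G\subset\mathrm{SL}_2(\mathbb Z)$ be the stabilizer of $v$. It contains $\Gamma(L)$ and $\sigma_1$. We show that it contains $\Gamma_0(\ell^s)$.

**Step 1: if $p\mid L$ is a prime other than $\ell$, then $G\not\subset\Gamma_0(p)$.**

The function $w=\Delta(pz)/\Delta(z)\in A$ is invariant under $\Gamma_0(p)$. Its other conjugates under $\mathrm{SL}_2(\mathbb Z)$ are $p^{-12}\Delta\big(\tfrac{z+h}p\big)/\Delta(z)$ for $0\le h<p$. All the conjugates have coefficients in $\mathcal O$, so their elementary symmetric functions lie in $\mathcal O[j]$. Hence $\tilde w$ is integral over $\mathbb F[\tilde j]$.

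If $G\subset\Gamma_0(p)$, then (F3) gives $\tilde w\in\mathbb F(\tilde j)$, and so $\tilde w\in\mathbb F[\tilde j]$. But $\tilde w=q^{p-1}+\cdots$, whereas a nonzero polynomial in $\tilde j=q^{-1}+\cdots$ has order at most $0$ in $q$.

**Step 2: $G\supset\Gamma_1(\ell^s)$.**

Write $L=p^rR$ with $r\geq1$ and $p\nmid\ell R$ prime. By Step 1 there is $\delta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ with $p\nmid c$. Multiplying $\delta$ on the left by a power of $\sigma_1$, we may assume $p^r\mid a$.

The elements $\sigma_R$ and $\delta\sigma_R\delta^{-1}$ of $G$ are trivial modulo $R$. Modulo $p^r$ they are $\left(\begin{smallmatrix}1&R\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-c^2R&1\end{smallmatrix}\right)$, which generate $\mathrm{SL}_2(\mathbb Z/p^r\mathbb Z)$. So the image of $G$ in $\mathrm{SL}_2(\mathbb Z/L\mathbb Z)$ contains the factor at every prime $p\neq\ell$. Thus $G$ contains $\Gamma(\ell^s)$, which together with $\sigma_1$ generates $\Gamma_1(\ell^s)$.

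**Step 3: $G\supset\Gamma_0(\ell^s)$.**

Let $t\geq1$ be prime to $\ell$, and choose $a$ with $at\equiv1\pmod{\ell^s}$. Put
$$\gamma=\begin{pmatrix}at&1\\at-1&1\end{pmatrix}\in\Gamma_1(\ell^s),\qquad\delta=\begin{pmatrix}a&1\\at-1&t\end{pmatrix}\in\Gamma_0(\ell^s).$$
Then $\delta(tz)=\gamma(z)/t$. So for $g\in A$ and $g_t(z)=g(z/t)$, we have $(g\circ\delta)(tz)=(g_t\circ\gamma)(z)$.

Rescaling the variable does not change $v$. Step 2, applied at level $Lt$, therefore gives
$$v(g\circ\delta)=v(g_t\circ\gamma)=v(g_t)=v(g).$$
Hence $\delta\in G$. As $t$ varies, these $\delta$ represent all cosets of $\Gamma_1(\ell^s)$ in $\Gamma_0(\ell^s)$. ∎
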